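\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\Rec}{\mathsf{R}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
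\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\vect}{vect}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}

\title[Bounded t-structures on weighted projective lines]{A short proof of the description of bounded t-structures on domestic and tubular weighted projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chao Sun's description of the bounded t-structures on $\D^b(\X)$, for a weighted projective line $\X$ of domestic or tubular type. All Ext-projective objects are split off in one step, and the remaining t-structure is determined using the semidefiniteness of the Euler form. The proof needs neither the K\"onig--Yang correspondences nor a classification of t-structures on tubes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and aim}
Weighted projective lines were introduced by Geigle and Lenzing \cite{GL} as geometric models for canonical algebras. Bounded t-structures on their derived categories can be produced by gluing along a recollement \cite{BBD} and by tilting at a torsion pair \cite{HRS}. Sun \cite{Sun} showed how these two operations account for all bounded t-structures in the domestic and tubular cases. The projective line and elliptic curves had been treated by Gorodentsev, Kuleshov and Rudakov \cite{GKR}.

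Sun's proof, the only one we know of, has several stages. It classifies the bounded t-structures on a tube, by an induction through quivers of type $\mathbb{A}$, and then those on $\D^b(\X)$ which restrict to torsion sheaves. An analysis of limit points of slopes shows that, up to autoequivalence, all other hearts have finite length. The K\"onig--Yang correspondence \cite{KY} turns such hearts into silting objects, and a mutation argument finds a line bundle in every full exceptional sequence of domestic type.

The aim of this article is a proof of the same theorems, with all their uniqueness and finiteness assertions, which avoids these stages. It uses only standard facts on t-structures and sheaves, listed in \S\ref{sec:notation}, \S\ref{sec:tools} and \S\ref{sec:facts}. No result of \cite{Sun} is assumed.

\subsection{Main results}\label{sec:main}
Let $\X$ be a weighted projective line over an algebraically closed field $k$, and put $\A=\coh\X$ and $\D=\D^b(\X)$. An admissible subcategory $\C$ of $\D$ determines a recollement $\Rec(\C)$ of $\D$ in which $i_*\colon\C^\perp\to\D$ and $j_!\colon\C\to\D$ are the inclusions. A t-structure glued from $\Rec(\C)$ is called \emph{compatible} with it.

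Write $\vect\X$ for the vector bundles and $\coh_\lambda\X$ for the torsion sheaves supported at $\lambda\in\PP$. A subset $P\subset\PP$ gives a torsion pair
\[
\T_P=\add\{\coh_\lambda\X\mid\lambda\in P\},\qquad
\F_P=\add\{\vect\X,\ \coh_\lambda\X\mid\lambda\notin P\}.
\]
A set $\SSS$ of isomorphism classes of simple sheaves is \emph{proper} if it omits at least one simple sheaf from each $\coh_\lambda\X$. We say that a t-structure has \emph{shape $(\SSS,P)$} if it is compatible with $\Rec(\pair{\SSS})$ and the corresponding t-structure on $\SSS^\perp=\D^b(\SSS^\perp\cap\A)$ is a shift of the HRS-tilt at $(\SSS^\perp\cap\T_P,\SSS^\perp\cap\F_P)$. For an abelian category $\B$, consider the property
\begin{equation}\tag{$*_P$}
\begin{gathered}
\text{$\B$ is not of finite length,}\\
\text{$\B$ is noetherian $\iff P=\emptyset$,\qquad $\B$ is artinian $\iff P=\PP$.}
\end{gathered}
\end{equation}

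\begin{thm}[{\cite[Theorem 1.1]{Sun}}]\label{thm:dom}
Let $\X$ be domestic. A bounded t-structure on $\D$, with heart $\B$, falls under precisely one of two cases.
\begin{enumerate}
\item After a twist by a line bundle it is compatible with $\Rec(\pair{\OO})$. Then $\B$ has finite length.
\item It has shape $(\SSS,P)$ for some proper $\SSS$ and some $P\subset\PP$. Then $\SSS$ and $P$ are unique, and $\B$ satisfies $(*_P)$.
\end{enumerate}
\end{thm}

For tubular $\X$ and $q\in\bar\Q=\Q\cup\{\infty\}$, let $\coh^q\X$ be the category of semistable sheaves of slope $q$. The telescopic functor $\Phi_{\infty,q}$ is an autoequivalence of $\D$ carrying $\coh^q\X$ onto the torsion sheaves, and we put $\coh^q_\lambda\X=\Phi_{\infty,q}^{-1}(\coh_\lambda\X)$. The categories $\coh^{>\mu}\X$ and $\coh^{<\mu}\X$ consist of the sheaves whose indecomposable summands have slope $>\mu$ and $<\mu$, respectively. Put
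\[
\T_{q,P}=\add\{\coh^{>q}\X,\ \coh^q_\lambda\X\mid\lambda\in P\},\qquad
\F_{q,P}=\add\{\coh^{<q}\X,\ \coh^q_\lambda\X\mid\lambda\notin P\}.
\]

\begin{thm}[{\cite[Theorem 1.2]{Sun}}]\label{thm:tub}
Let $\X$ be tubular. A bounded t-structure on $\D$, with heart $\B$, falls under precisely one of four cases.
\begin{enumerate}
\item It is a shift of the HRS-tilt at $(\coh^{>\mu}\X,\coh^{<\mu}\X)$ for some $\mu\in\R\setminus\Q$. Then $\mu$ is unique, and $\B$ is neither noetherian nor artinian.
\item It is a shift of the HRS-tilt at $(\T_{q,P},\F_{q,P})$ for some $q\in\bar\Q$ and $P\subset\PP$. Then $q$ and $P$ are unique, and $\B$ satisfies $(*_P)$.
\item Its image under some $\Phi_{\infty,q}$ has shape $(\SSS,P)$, with $\SSS$ proper and nonempty. Then $q$, $\SSS$ and $P$ are unique, and $\B$ satisfies $(*_P)$.
\item Its image under some $\Phi_{\infty,q}$ is compatible with $\Rec(\pair{S})$ for an exceptional simple sheaf $S$, and the corresponding t-structure on $S^\perp$ has a heart of finite length. Then $\B$ has finite length.
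\end{enumerate}
\end{thm}

The applications of these theorems in \cite[\S4.5, \S5]{Sun} are not treated here.

\subsection{Sketch of this article}
The proof is organized around one invariant, the set $\E$ of indecomposable sheaves which are Ext-projective in some $\D^{\le l}$. In \S2 we show that the t-structure is compatible with $\Rec(\pair{\E})$ and that $\E^\perp$ has no Ext-projectives. In \S3 we prove the lemmas on sheaves. The central one, Lemma~\ref{lem:slope}, says that a nonzero extension-closed category without Ext-projectives has its perpendicular categories concentrated in one slope. In \S4 we use this lemma twice. It shows that a t-structure with $\E=\emptyset$ is an HRS-tilt. It also shows that $\pair{\E}$ is either all of $\D$ or, up to a telescopic functor, generated by simple sheaves. If $\pair{\E}=\D$, we find the required line bundle or simple sheaf in $\E$ by minimizing degree or length (Proposition~\ref{prop:exc}).

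Several ingredients come from earlier work. The idea of building recollements from Ext-projectives is Sun's \cite[\S2.6]{Sun}. Ext-projectives in aisles were studied in \cite{ASS}, and in the hereditary setting by Stanley and van Roosmalen \cite{SR1,SR2}. The lifting step in Proposition~\ref{prop:red}(2) is the usual approximation argument of silting theory; compare \cite{AI,LVY}. Proposition~\ref{prop:red}(3), Lemmas~\ref{lem:hom}, \ref{lem:wing} and~\ref{lem:hearts}, and the last step of Proposition~\ref{prop:none} have counterparts in \cite{Sun}, with partly similar proofs. Perpendicular categories of exceptional torsion sheaves are described more fully by Cheng \cite{Ch} and Elagin \cite{El}. The statement of Proposition~\ref{prop:exc} is from \cite[\S3.6]{Sun}, but the proof of its first part is different. Lemma~\ref{lem:hearts}(4) has an analogue for elliptic curves in the work of Polishchuk \cite{Po}.

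\subsection{Notation and conventions}\label{sec:notation}
From now on $\X$ is domestic or tubular. Subcategories are full and closed under isomorphisms. The category $\A$ is noetherian and hereditary with finite dimensional $\Hom$ and $\Ext^1$, and $K_0(\X)$ is free of finite rank \cite{GL}. Every object of $\D$ is a finite direct sum of shifts of indecomposable sheaves. Serre duality reads
\[
\Hom(X,Y[1])\cong\Hom(Y,\tau X)^*\qquad(X,Y\in\D),
\]
where $\tau$ is the twist by the dualizing element $\vec\omega$.

Put $\Hom^\bullet(X,Y)=\bigoplus_r\Hom(X,Y[r])[-r]$. For a class $\C$ of objects, $\pair{\C}$ is its thick closure in $\D$, and $\C^\perp$ and ${}^\perp\C$ are its orthogonals in $\D$ with respect to $\Hom^\bullet$. An object $E$ is \emph{exceptional} if $\Hom^\bullet(E,E)=k$. A sequence $(E_1,\dots,E_n)$ of such objects is \emph{exceptional} if $\Hom^\bullet(E_j,E_i)=0$ for $j>i$, and \emph{full} if moreover it generates $\D$. An exceptional sequence generates an admissible subcategory \cite{Bon}, and the classes of its terms in $K_0(\X)$ are linearly independent.

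Throughout, $(\D^{\le0},\D^{\ge0})$ is a bounded t-structure on $\D$ with heart $\B$. The standard t-structure is $(\D_\A^{\le0},\D_\A^{\ge0})$.

\section{Preliminaries}

\subsection{HRS-tilt and recollement}\label{sec:tools}
The \emph{HRS-tilt} at a torsion pair $(\T,\F)$ in $\A$ is the bounded t-structure whose heart consists of the objects $F[1]\oplus T$ with $F\in\F$ and $T\in\T$ \cite{HRS}. If $\D_\A^{\le-1}\subset\D^{\le0}\subset\D_\A^{\le0}$, then $(\D^{\le0},\D^{\ge0})$ is the HRS-tilt at $(\A\cap\D^{\le0},\A\cap\D^{\ge1})$.

Let $\C\subset\D$ be admissible. Then $\C^\perp={}^\perp(\tau\C)$ is admissible too, so the recollement $\Rec(\C)$ exists. Let $i^*$ and $i^!$ be the left and right adjoints of the inclusion of $\C^\perp$, and let $j^*$ be the right adjoint of the inclusion of $\C$. Every $X\in\D$ lies in a triangle
\[
j^*X\to X\to i^*X\to j^*X[1].
\]
By \cite[1.4.10--1.4.12]{BBD}, the t-structure is compatible with $\Rec(\C)$ if and only if $j^*\D^{\le0}\subset\D^{\le0}$. In that case the corresponding t-structure on $\C^\perp$ is obtained by restriction, $i^*$ is right t-exact, and $i^!$ is left t-exact.

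\subsection{Ext-projectives}
Let $\N\subset\D$ be a thick subcategory. An object $E\in\N\cap\D^{\le l}$ is \emph{Ext-projective in $\N\cap\D^{\le l}$} if $\Hom(E,X[1])=0$ for all $X\in\N\cap\D^{\le l}$. We say that $\N$ \emph{has no Ext-projectives} if $0$ is the only such object; this does not depend on $l$. Serre duality gives
\begin{equation}\label{eq:crit}
E\text{ is Ext-projective in }\D^{\le l}\iff E\in\D^{\le l}\text{ and }\tau E\in\D^{\ge l+1}.
\end{equation}
Let $\E$ be the set of isomorphism classes of indecomposable sheaves $E$ which are Ext-projective in $\D^{\le l}$ for some $l=l(E)$.

The set $\E$ is finite and can be ordered into an exceptional sequence \cite{ASS}. We recall the reason. If $l(F)<l(E)$, then $\Hom^\bullet(E,F)=0$. The members with the same value of $l$ have no extensions with each other or with themselves. By the Happel--Ringel lemma (\cite[4.1, 4.2]{HR}; see \cite{L1} for hereditary categories), they are exceptional and admit no cycle of nonzero non-invertible maps. So every finite subset of $\E$ can be ordered as claimed, and its size is at most the rank of $K_0(\X)$.

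\begin{prop}\label{prop:red}
Let $\E'\subset\E$.
\begin{enumerate}
\item The t-structure is compatible with $\Rec(\pair{\E'})$. Conversely, if it is compatible with $\Rec(\pair{E})$ for an exceptional sheaf $E$, then $E\in\E$.
\item $\E^\perp$ has no Ext-projectives.
\item $\B$ is noetherian (artinian) if and only if $\B\cap\E'^\perp$ is. In particular, $\B$ has finite length if $\pair{\E}=\D$.
\end{enumerate}
\end{prop}

\begin{proof}
Order $\E'$ into an exceptional sequence $(E_1,\dots,E_n)$. Put $T_i=E_i[l(E_i)]$ and $T=\bigoplus T_i$, so that $T$ is Ext-projective in $\D^{\le0}$. Let $\U\subset\D^{\le0}$ be the extension closure of the objects $T_i[r]$ with $r\ge0$. The functors $i^*,i^!,j^*$ refer to $\Rec(\pair{\E'})$.

(1) Let $X=X_n\in\D^{\le0}$, and define $X_{i-1}$ as the cone of the evaluation map $\Hom^\bullet(T_i,X_i)\otimes T_i\to X_i$. By descending induction, the source of this map lies in $\U$, and $X_{i-1}\in\D^{\le0}\cap\{E_i,\dots,E_n\}^\perp$. By the octahedral axiom,
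\begin{equation}\label{eq:dec}
j^*X\in\U\quad\text{and}\quad i^*X=X_0\in\D^{\le0}.
\end{equation}
This proves compatibility. For the converse, take $l$ least with $E\in\D^{\le l}$. For $X\in\D^{\le l}$, compatibility gives $\Hom^\bullet(E,X)\otimes E\in\D^{\le l}$. Since $E[-1]\notin\D^{\le l}$, we get $\Hom(E,X[1])=0$.

(2) Take $\E'=\E$, and let $F$ be Ext-projective in $\E^\perp\cap\D^{\le0}$. Consider the objects $G\in\D^{\le0}$ with $i^*G\cong F$, of which $F$ is one. Suppose that $\Hom(G,T[d])\ne0$ for some $d>0$, and take the largest such $d$. A basis of this space gives a triangle
\[
T^s[d-1]\to G'\to G\to T^s[d].
\]
Then $G'\in\D^{\le0}$ and $i^*G'\cong F$. Since $\Hom(T,T[r])=0$ for $r>0$, the long exact sequence gives $\Hom(G',T[r])=0$ for all $r\ge d$. Repeating, we reach an object $G$ with $\Hom(G,T[r])=0$ for all $r>0$.

For $X\in\D^{\le0}$, \eqref{eq:dec} now gives
\[
\Hom(G,j^*X[1])=0,\qquad \Hom(G,i^*X[1])=\Hom(F,i^*X[1])=0.
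\]
Thus $G$ is Ext-projective in $\D^{\le0}$. Hence $G\in\pair{\E}$, and $F\cong i^*G=0$.

(3) By (1), $\B_1=\B\cap\E'^\perp$ is the heart of the restricted t-structure, so it inherits the chain conditions of $\B$. We have $\Hom(T,\B[r])=0$ for $r\ne0$. Hence $\Hom(T,-)$ is exact on $\B$, with kernel $\B_1$, and $\dim\Hom(T,-)$ is eventually constant along any chain of subobjects.

Suppose that $\B_1$ is noetherian, and let $X_1\subset X_2\subset\cdots\subset X$ in $\B$. Dividing by a suitable term, we may assume that all $X_s$ lie in $\B_1$. The inclusions $X_s\to X$ then factor uniquely through $H^0(i^!X)\in\B_1$. So the $X_s$ form an ascending chain of subobjects of $H^0(i^!X)$, which stabilizes. Dually, for a descending chain we may replace $X$ by one of its terms and assume that all $X/X_s$ lie in $\B_1$. They are then quotients of $H^0(i^*X)\in\B_1$, so the chain stabilizes if $\B_1$ is artinian.
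\end{proof}

\section{Weighted projective lines}

\subsection{Basic properties}\label{sec:facts}
The following facts can be found in \cite{GL,L1,L2}, with \cite{LM,M} for the tubular case and \cite[\S9]{GL2} for (W5). Let $\w$ be the weight function and $p$ the least common multiple of the weights. Let $\delta=\deg\OO(\vec\omega)$, so that $\delta<0$ in the domestic case and $\delta=0$ in the tubular case.

\smallskip\noindent(W1)
Every sheaf is the direct sum of a bundle and a torsion sheaf, and there are no nonzero maps from torsion sheaves to bundles. The torsion sheaves form the category $\coh_0\X=\coprod_\lambda\coh_\lambda\X$, and the nonzero ones have positive degree. A nonzero bundle $E$ has a line bundle quotient. The functor $\Hom(E,-)$ is exact on $\coh_0\X$ and nonzero on each $\coh_\lambda\X$. The category $\D$ is generated by a tilting bundle.

\smallskip\noindent(W2)
Every indecomposable sheaf is semistable for the slope $\mu=\deg/\rk\in\bar\Q$. So for indecomposable $E$ and $F$, $\Hom(E,F)\ne0$ implies $\mu(E)\le\mu(F)$. The functor $\tau$ preserves rank, and $\deg\tau x=\deg x+\delta\rk x$ on $K_0(\X)$. In the domestic case all indecomposable bundles are exceptional. In the tubular case $\coh^q\X=\coprod_\lambda\coh^q_\lambda\X$. In both cases we put $\Phi_{\infty,\infty}=\mathrm{id}$.

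\smallskip\noindent(W3)
By a \emph{tube} we mean one of the categories $\coh_\lambda\X$ or, in the tubular case, $\coh^q_\lambda\X$. It is a uniserial length category, closed under extensions in $\A$, and $\tau$ permutes its $\w(\lambda)$ simple objects cyclically. An indecomposable object of length $\ell$ with top $S$ has composition factors $S,\tau S,\dots,\tau^{\ell-1}S$, from top to socle, and is determined by $S$ and $\ell$. It is exceptional if and only if $\ell<\w(\lambda)$.

\smallskip\noindent(W4)
The Euler form $\chi$ on $K_0(\X)$ is nondegenerate and satisfies the Riemann--Roch formula
\[
\sum_{j=0}^{p-1}\chi(\tau^jx,y)=-\tfrac{p\delta}{2}\rk x\rk y+\rk x\deg y-\deg x\rk y .
\]
The quadratic form $\chi(x,x)$ is positive semidefinite: modulo the class of a simple sheaf at a point of weight $1$, it is the form of the star-shaped Dynkin or extended Dynkin graph given by the weights. On indecomposable sheaves it takes only the values $0$ and $1$.

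\smallskip\noindent(W5)
A proper set $\SSS$ can be ordered into an exceptional sequence. There is an equivalence $\SSS^\perp\cap\A\simeq\coh\X'$, preserving rank and support, where $\X'$ has weights $\w(\lambda)-\#(\SSS\cap\coh_\lambda\X)$. It identifies $\SSS^\perp$ with $\D^b(\X')$. If $\X$ is domestic or $\SSS\ne\emptyset$, then $\X'$ is domestic.

\subsection{Morphisms and perpendicular categories}

\begin{lem}\label{lem:hom}
Let $E,F$ be indecomposable sheaves with $\mu(E)<\mu(F)$, at least one of which is not exceptional. Then $\Hom(E,F)\ne0$ and $\Ext^1(F,E)\ne0$.
\end{lem}

\begin{proof}
By (W2) and Serre duality, $\Hom(F,E)=0=\Ext^1(E,F)$. So it is enough to show that $\Hom^\bullet$ is nonzero in both directions. After applying a telescopic functor in the tubular case, one of the two objects is a non-exceptional torsion sheaf $Z$, and the other is a shift of a bundle $V$. Every simple object of the tube of $Z$ is a composition factor of both $Z$ and $\tau Z$. By (W1), $\Hom(V,Z)\ne0$ and $\Ext^1(Z,V)\cong\Hom(V,\tau Z)^*\ne0$.
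\end{proof}

\begin{lem}\label{lem:slope}
Let $\C\ne0$ be a subcategory of $\A$ closed under extensions and direct summands. Assume that $\Ext^1(E,\C)\ne0$ for all indecomposable $E\in\C$, or that $\Ext^1(\C,E)\neq0$ for all indecomposable $E\in\C$.
\begin{enumerate}
\item The indecomposable objects of $\C$ have infinitely many slopes, or they include objects of unbounded length from one tube.
\item There is $q\in\bar\Q$ such that all indecomposable sheaves in $\C^\perp$ and in ${}^\perp\C$ have slope $q$. If $\X$ is domestic, then $q=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that only finitely many slopes occur. Under the first assumption, take an indecomposable $E\in\C$ of least slope, and a nonsplit extension $0\to F\to G\to E\to0$ with $F\in\C$ indecomposable. Since $\Hom(F,\tau E)\ne0$, we have
\[
\mu(E)\le\mu(F)\le\mu(\tau E)\le\mu(E).
\]
So $\mu(\tau E)=\mu(E)$, which means that $E$ lies in a tube, and $F$ and $G$ lie in the same tube. As $E$ is uniserial, some indecomposable summand of $G$ maps onto $E$. This summand lies in $\C$, and it is longer than $E$ because the extension does not split. Now repeat with this summand in place of $E$. Under the second assumption, argue dually with the largest slope.

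(2) By (1), the indecomposable objects of $\C$ have infinitely many classes in $K_0(\X)$. Modulo its radical, the form $\chi(x,x)$ is positive definite, so it has only finitely many vectors of value at most $1$. Hence two of these classes differ by a nonzero element $r$ of the radical.

For all $y$ we have $\chi(y,r)=-\chi(r,y)=\chi(y,\tau r)$, so $\tau r=r$. Comparing degrees gives $\delta\rk r=0$, and Riemann--Roch becomes
\[
p\,\chi(r,y)=\rk r\deg y-\deg r\rk y .
\]
By nondegeneracy, $(\rk r,\deg r)\ne(0,0)$. Put $q=\deg r/\rk r$, which is $\infty$ if $\delta<0$. An indecomposable sheaf $G$ in $\C^\perp$ or ${}^\perp\C$ satisfies $\chi(r,G)=-\chi(G,r)=0$, and so $\mu(G)=q$.
\end{proof}

\begin{lem}\label{lem:wing}
Let $E$ be an exceptional torsion sheaf with composition factors $S_1,\dots,S_\ell$, from socle to top. An indecomposable sheaf $Z\in E^\perp$ either lies in $\{S_1,\dots,S_\ell\}^\perp$, or is a torsion sheaf of length less than $\ell$ with composition factors among $S_1,\dots,S_{\ell-1}$.
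\end{lem}

\begin{proof}
Put $S_0=\tau S_1$, so that $\tau E$ has factors $S_0,\dots,S_{\ell-1}$. We have $\Hom(E,Z)=0=\Hom(Z,\tau E)$. Suppose that $Z\notin\{S_1,\dots,S_\ell\}^\perp$. Then $\Hom(S_a,Z)\ne0$ or $\Hom(Z,S_{a-1})\ne0$ for some $1\le a\le\ell$. By (W1), $Z$ cannot be a bundle. So $Z$ lies in the tube of $E$ and has socle $S_a$ or top $S_{a-1}$.

In the first case $Z$ has length at most $\ell-a$, since otherwise the quotient of $E$ with factors $S_a,\dots,S_\ell$ would embed in $Z$. In the second case $Z$ has length at most $a-1$, since otherwise it would map onto the subsheaf of $\tau E$ with factors $S_0,\dots,S_{a-1}$. Either bound gives the assertion.
\end{proof}

\subsection{Full exceptional sequences}

\begin{prop}\label{prop:exc}
Let $(E_1,\dots,E_n)$ be a full exceptional sequence of sheaves.
\begin{enumerate}
\item If $\X$ is domestic, then some $E_i$ is a line bundle.
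\item If some $E_j$ is a torsion sheaf, then some $E_i$ is a simple sheaf.
\end{enumerate}
\end{prop}

\begin{proof}
By fullness, $\{E_i,\dots,E_n\}^\perp=\pair{E_1,\dots,E_{i-1}}$. Hence, for each $i$,
\begin{equation}\label{eq:zero}
\{E_i,\dots,E_n\}^\perp\cap{}^\perp\{E_1,\dots,E_{i-1}\}=0 .
\end{equation}

(1) Some term is a bundle, so some line bundle receives a nonzero map from a term of the sequence. By (W2) the degrees of such line bundles are bounded below. Let $L$ be one of least degree. By minimality, every nonzero map from a term to $L$ is surjective. Since $\deg\tau L<\deg L$, minimality also gives
\[
\Ext^1(L,E_s)\cong\Hom(E_s,\tau L)^*=0\quad\text{for all }s.
\]
Fix a surjection $E_j\to L$, and let $i\ge j$ be the largest index with $\Hom^\bullet(E_i,L)\ne0$. Since $\Ext^1(E_i,E_j)=0$ and $\Ext^1(E_i,-)$ is right exact, $\Ext^1(E_i,L)=0$. Thus $\Hom(E_i,L)\ne0$, and evaluation gives an exact sequence
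\[
0\to K\to\Hom(E_i,L)\otimes E_i\to L\to0
\]
with $K\in\{E_i,\dots,E_n\}^\perp$. For $s<i$ we have $\Hom^\bullet(E_i,E_s)=0$, and therefore $\Ext^r(K,E_s)\cong\Ext^{r+1}(L,E_s)=0$ for all $r\ge0$. By \eqref{eq:zero}, $K=0$. Hence $E_i\cong L$.

(2) Let $E_i$ be a torsion term of least length $\ell$, let $S$ be its socle, and suppose that $\ell>1$. The top of $E_i$ and the socle of $\tau E_i$ are different from $S$, so $S\in E_i^\perp$. The sheaves $E_s$ for $s<i$ and $\tau E_s$ for $s>i$ lie in $E_i^\perp$, and none of them is a torsion sheaf of length less than $\ell$. By Lemma~\ref{lem:wing} they all lie in $S^\perp$. So $\Hom^\bullet(S,E_s)=0$ for $s<i$ and, by Serre duality, $\Hom^\bullet(E_s,S)=0$ for $s>i$. This contradicts \eqref{eq:zero}.
\end{proof}

\subsection{Tilted hearts}
Let $\B_P$ be the heart of the HRS-tilt at $(\T_P,\F_P)$. For tubular $\X$, let $\B_{q,P}$ be the heart of the tilt at $(\T_{q,P},\F_{q,P})$, so that $\B_{\infty,P}=\B_P$. For irrational $\mu$, let $\B_\mu$ be the heart of the tilt at $(\coh^{>\mu}\X,\coh^{<\mu}\X)$.

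\begin{lem}\label{lem:hearts}
\begin{enumerate}
\item These t-structures have no Ext-projectives. Each of them, even up to shift, determines its parameters.
\item $\B_P$ satisfies $(*_P)$.
\item $\Phi_{\infty,q}(\B_{q,P})=\B_P$. Hence $\B_{q,P}$ satisfies $(*_P)$.
\item $\B_\mu$ has no simple object. Hence it is neither noetherian nor artinian.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The hearts are stable under $\tau$, so the first assertion follows from \eqref{eq:crit}. Each heart contains $L[1]$ for all line bundles $L$ of small enough degree, which fixes the shift. Then $\mu$ or $q$ is the supremum of the slopes in the torsion-free class, and $P$ is read off from the torsion class.

(2) For each $\lambda\in\PP$ and $n\in\Z$ there is an exact sequence $0\to L_n\to L_{n+1}\to Z_n\to0$, where $L_n=\OO(n\vec c)$, $\vec c$ is the canonical element, and $0\ne Z_n\in\coh_\lambda\X$. If $\lambda\in P$, then $L_n[1]\to L_{n+1}[1]$ is an epimorphism in $\B_P$ with kernel $Z_n$, so $\B_P$ is not noetherian. If $\lambda\notin P$, it is a monomorphism with cokernel $Z_n[1]$, so $\B_P$ is not artinian. The category $\B_\emptyset=\A[1]$ is noetherian.

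It remains to show that $\B_{\PP}$ is artinian. On this category $-\rk$ is additive and nonnegative, and it vanishes exactly on $\coh_0\X$. Given a descending chain $X=X_0\supset X_1\supset\cdots$, we may therefore drop finitely many terms and assume that all $X/X_s$ are torsion sheaves. Write $X=V[1]\oplus Z$ with $V$ a bundle and $Z$ a torsion sheaf. Since $\Hom(V[1],X/X_s)=0$, the map $Z\to X/X_s$ is an epimorphism in $\B_{\PP}$. It is also one in $\A$, because its cokernel in $\A$ belongs to $\B_{\PP}$. So the integers $\deg(X/X_s)$ are at most $\deg Z$. They increase at every proper step, so the chain stabilizes.

(3) Put $\Phi=\Phi_{\infty,q}$, and fix a non-exceptional indecomposable $Z\in\coh^q\X$. If $E$ is an indecomposable sheaf of slope different from $q$, then $\Phi E=V[n]$ for a bundle $V$. If $\mu(E)<q$, Lemma~\ref{lem:hom} gives $\Hom(V[n],\Phi Z)\ne0$, so $n=0$. If $\mu(E)>q$, it gives $\Hom(\Phi Z,V[n])\ne0$, so $n=1$. Thus $\Phi(\B_{q,P})\subset\B_P$, and nested hearts of bounded t-structures are equal.

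(4) The additive function $\theta=\deg-\mu\rk$ is positive on the nonzero objects of $\B_\mu$. Suppose that $X$ is simple in $\B_\mu$. Then $X$ is $E$ or $E[1]$ for an indecomposable sheaf $E$. As $\mu$ is irrational, there are coprime integers $r>0$ and $d$ with $0<d-\mu r<\theta(X)/p$ and $d/r\ne\mu(E)$.

Let $S$ be the simple sheaf at a point of weight $1$, and let $Y$ and $G$ be the images of $S$ and $\OO$ under $\Phi_{\infty,d/r}^{-1}$. Then $Y\in\B_\mu$ is a non-exceptional indecomposable sheaf of slope $d/r$, with $\tau Y\cong Y$ and $\chi(G,Y)=1$. Riemann--Roch gives $\rk G\deg Y-\deg G\rk Y=p$. Hence $(\rk Y,\deg Y)=e(r,d)$ for a divisor $e$ of $p$, and so $\theta(Y)<\theta(X)$. But Lemma~\ref{lem:hom} provides a nonzero morphism $X\to Y$ or $Y\to X$. The simple object $X$ is then a subobject or a quotient of $Y$, so $\theta(X)\le\theta(Y)$. This is a contradiction.
\end{proof}

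\section{Bounded t-structures on $\D^b(\X)$}

\subsection{Thick subcategories without Ext-projectives}
Let $G$ be a tilting bundle, say $G\in\D^{\ge a}\cap\D^{\le b}$. For a nonzero sheaf $E$, both $\Hom^\bullet(E,G)$ and $\Hom^\bullet(G,E)$ are nonzero and concentrated in degrees $0$ and $1$. Hence
\begin{equation}\label{eq:width}
\A\cap\D^{\le a-2}=0=\A\cap\D^{\ge b+2}.
\end{equation}

\begin{lem}\label{lem:bottom}
Let $\N\ne0$ be a thick subcategory without Ext-projectives. There is a least integer $m$ such that $\XX=\N\cap\A\cap\D^{\le m}$ is nonzero. We have $\N\cap\D^{\le m}\subset\D_\A^{\le0}$, and $\XX$ satisfies the hypotheses of Lemma~\ref{lem:slope}. In particular, $\N$ contains infinitely many indecomposable sheaves.
\end{lem}

\begin{proof}
The integer $m$ exists by boundedness and \eqref{eq:width}. By its minimality, every object of $\N\cap\D^{\le m}$ is a sum of objects $F[r]$ with $F\in\A$ and $r\ge0$, where $F\in\XX$ if $r=0$. Since $\A$ is hereditary, any $E\in\XX$ with $\Ext^1(E,\XX)=0$ is Ext-projective in $\N\cap\D^{\le m}$, and so is zero. Clearly $\XX$ is closed under extensions and summands.
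\end{proof}

\begin{lem}\label{lem:finite}
Let $\N\subset\E^\perp$ be a thick subcategory containing only finitely many indecomposable sheaves. Suppose that every $X\in\E^\perp\cap\D^{\le0}$ lies in a triangle $X'\to X\to X''\to X'[1]$ with $X'\in\N\cap\D^{\le0}$ and $X''\in\N^\perp$. Then $\N=0$.
\end{lem}

\begin{proof}
For $E\in\N$ we have $\Hom(E,X[1])\cong\Hom(E,X'[1])$. So an Ext-projective object of $\N\cap\D^{\le0}$ is Ext-projective in $\E^\perp\cap\D^{\le0}$, and is zero by Proposition~\ref{prop:red}(2). Now apply Lemma~\ref{lem:bottom}.
\end{proof}

\subsection{Bounded t-structures without Ext-projectives}

\begin{prop}\label{prop:none}
Suppose that $\E=\emptyset$. If $\X$ is domestic, then $\B$ is a shift of some $\B_P$. If $\X$ is tubular, then $\B$ is a shift of some $\B_\mu$ or $\B_{q,P}$.
\end{prop}

\begin{proof}
\emph{Step 1: the t-structure is a shift of an HRS-tilt.}
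Take $m$ and $\XX=\A\cap\D^{\le m}$ as in Lemma~\ref{lem:bottom}, for $\N=\D$. Dually, let $M$ be the largest integer such that $\YY=\A\cap\D^{\ge M}$ is nonzero, so that $\D^{\ge M}\subset\D_\A^{\ge0}$. If $E\in\YY$ and $\Ext^1(\YY,E)=0$, then $\Hom(\D^{\ge M},E[1])=0$. By Serre duality $\tau^{-1}E\in\D^{\le M-1}$, so $\tau^{-1}E$ is Ext-projective by \eqref{eq:crit}, and $E=0$. Thus Lemma~\ref{lem:slope} applies to $\YY$ as well as to $\XX$.

Suppose that $M\ge m+2$. Then $\Hom^\bullet(\XX,\YY)=0$. By Lemma~\ref{lem:slope}(2), each of $\XX$ and $\YY$ is concentrated in one slope. By Lemma~\ref{lem:slope}(1), there are then non-exceptional indecomposable sheaves $F\in\XX$ and $G\in\YY$. By Lemma~\ref{lem:hom} they have the same slope $q$. Since $\B$ generates $\D$, some $\B[-l]$ contains an indecomposable sheaf $E$ with $\mu(E)\ne q$. We apply Lemma~\ref{lem:hom} once more.
\begin{itemize}
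\item If $\mu(E)<q$, then $\Hom(E,G)\ne0\ne\Hom(F,E[1])$, so $M\le l\le m+1$.
\item If $\mu(E)>q$, then $\Hom(E,G[1])\ne0\ne\Hom(F,E)$, so $M-1\le l\le m$.
\end{itemize}
Both contradict $M\ge m+2$.

Hence $M\le m+1$. Shift the t-structure so that $M=1$. Then $m\ge0$, and $\D_\A^{\le-1}\subset\D^{\le0}\subset\D_\A^{\le0}$. So we have the HRS-tilt at a torsion pair $(\T,\F)$ with $\F\ne0$.

\emph{Step 2: every tube lies in $\T$ or in $\F$.}
By \eqref{eq:crit}, there is no nonzero $E\in\T$ with $\tau E\in\F$. A simple sheaf lies in $\T$ or in $\F$, so if it lies in $\T$, then its whole $\tau$-orbit does. Thus each $\coh_\lambda\X$ lies in $\T$ or in $\F$, and in particular in a shift of $\B$. In the tubular case, we apply what has been proved so far to the heart $\Phi_{\infty,q}(\B)$, whose t-structure has no Ext-projectives either. It follows that $\coh^q_\lambda\X$ lies in a shift of $\B$, hence in $\T$ or in $\F$.

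\emph{Step 3: the tubular case.}
Let $\mu\in\R\cup\{\infty\}$ be the supremum of the slopes of the tubes in $\F$. Tubes of slope greater than $\mu$ lie in $\T$. A tube of slope less than $\mu$ has a nonzero map to a tube in $\F$ by Lemma~\ref{lem:hom}, so it lies in $\F$. Hence $\B=\B_\mu$ if $\mu$ is irrational. Otherwise $\B=\B_{\mu,P}$ with $P=\{\lambda\mid\coh^\mu_\lambda\X\subset\T\}$.

\emph{Step 4: the domestic case.}
By Step 2 it is enough to show that $\T$ contains no nonzero bundle. Suppose that it contains one. Then $\T$ contains a line bundle $L$, and no $\coh_\lambda\X$ lies in $\F$, both by (W1). So $\coh_0\X\subset\T$, and $\F$ consists of bundles. A quotient of a line bundle which is a bundle is either zero or the line bundle itself. Hence every line bundle lies in $\T$ or in $\F$. As in Step 2, it follows that $\tau^nL\in\T$ for all $n\ge0$. Take $0\ne V\in\F$. Since $\deg\tau^nL\to-\infty$, Riemann--Roch gives $\sum_{j=0}^{p-1}\chi(\tau^{n+j}L,V)>0$ for large $n$. This contradicts $\Hom(\T,\F)=0$.
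\end{proof}

\subsection{The subcategory generated by the Ext-projectives}
An exact autoequivalence $\Phi$ of $\D$ preserves Ext-projectivity. So when the t-structure is replaced by its image under $\Phi$, the members of $\E$ are replaced by their images, up to shift.

\begin{prop}\label{prop:simple}
If $\pair{\E}\ne\D$, then $\Phi_{\infty,q}\pair{\E}=\pair{\SSS}$ for some $q\in\bar\Q$ and some proper $\SSS$. In the domestic case this holds with $q=\infty$.
\end{prop}

\begin{proof}
The category $\E^\perp$ is nonzero and has no Ext-projectives. By Lemmas~\ref{lem:bottom} and~\ref{lem:slope}(2), all members of $\E$ have one slope $q$, with $q=\infty$ in the domestic case. Applying $\Phi_{\infty,q}$, we may assume that they are torsion sheaves. Let $\SSS$ be the set of all their composition factors.

Let $E\in\E$ have factors $S_1,\dots,S_\ell$ as in Lemma~\ref{lem:wing}, and put $\N=\E^\perp\cap\pair{S_1,\dots,S_{\ell-1}}$. By (W3), $\N$ contains only finitely many indecomposable sheaves. By Lemma~\ref{lem:wing}, every object of $\E^\perp$ is the direct sum of an object of $\N$ and an object of $\{S_1,\dots,S_\ell\}^\perp\subset\N^\perp$. So $\N=0$ by Lemma~\ref{lem:finite}, and $\E^\perp\subset\{S_1,\dots,S_\ell\}^\perp$.

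As $E$ was arbitrary, $\SSS\subset{}^\perp(\E^\perp)=\pair{\E}$, and so $\pair{\SSS}=\pair{\E}$. Finally, $\E$ and $\E^\perp$ together generate $\D$, so $\E^\perp=\SSS^\perp$ contains a nonzero bundle $V$. By (W1) and Serre duality, each $\coh_\lambda\X$ contains a simple sheaf $S$ with $\Ext^1(S,V)\ne0$. Hence $\SSS$ is proper.
\end{proof}

\begin{prop}\label{prop:shape}
Let $\SSS$ be proper, and assume that $\X$ is domestic or $\SSS\ne\emptyset$. The t-structure has shape $(\SSS,P)$ for some $P$ if and only if $\pair{\E}=\pair{\SSS}$. In this case $\SSS$ and $P$ are unique, and $\B$ satisfies $(*_P)$.
\end{prop}

\begin{proof}
Identify $\SSS^\perp$ with $\D^b(\X')$ as in (W5). Then $\X'$ is domestic, and the HRS-tilt in the definition of shape $(\SSS,P)$ has as its heart the category $\B_P$ formed on $\X'$.

Suppose that $\pair{\E}=\pair{\SSS}$. By Proposition~\ref{prop:red}, the t-structure is compatible with $\Rec(\pair{\SSS})$, and its restriction to $\D^b(\X')$ is a bounded t-structure without Ext-projectives. By Proposition~\ref{prop:none} for $\X'$, it has shape $(\SSS,P)$ for some $P$.

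Conversely, suppose that it has shape $(\SSS,P)$, and let $i^*,j^*$ refer to $\Rec(\pair{\SSS})$. If $E$ is Ext-projective in $\D^{\le0}$, then $i^*E$ is Ext-projective in $\SSS^\perp\cap\D^{\le0}$ by adjunction. So $i^*E=0$ by Lemma~\ref{lem:hearts}(1) for $\X'$. Thus $\E\subset\pair{\SSS}$ and $\SSS^\perp\subset\E^\perp$. For $X\in\E^\perp$, the triangle $j^*X\to X\to i^*X\to j^*X[1]$ now shows that $j^*X$ lies in $\N=\E^\perp\cap\pair{\SSS}$. As $\SSS$ is proper, $\N$ contains only finitely many indecomposable sheaves. Since $j^*$ preserves $\D^{\le0}$, Lemma~\ref{lem:finite} gives $\N=0$. Hence $\E^\perp=\SSS^\perp$ and $\pair{\E}=\pair{\SSS}$.

In this situation $\SSS$ is the set of simple sheaves in $\pair{\E}$, and $P$ is unique by Lemma~\ref{lem:hearts}(1). Property $(*_P)$ follows from Proposition~\ref{prop:red}(3) and Lemma~\ref{lem:hearts}(2).
\end{proof}

\subsection{Description of bounded t-structures}

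\begin{proof}[Proof of Theorem~\ref{thm:dom}]
By Propositions~\ref{prop:simple} and~\ref{prop:shape}, case (2) holds if and only if $\pair{\E}\ne\D$. The further assertions in (2) are part of Proposition~\ref{prop:shape}.

By Proposition~\ref{prop:red}(1), case (1) holds if and only if $\E$ contains a line bundle. If $\pair{\E}=\D$, then $\E$ contains one by Proposition~\ref{prop:exc}(1). If $\pair{\E}\ne\D$, then $\E$ consists of torsion sheaves by Proposition~\ref{prop:simple}. So case (1) holds if and only if $\pair{\E}=\D$, and then $\B$ has finite length by Proposition~\ref{prop:red}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tub}]
By Proposition~\ref{prop:none} and Lemma~\ref{lem:hearts}(1), one of the cases (1) and (2) holds if and only if $\E=\emptyset$. Lemma~\ref{lem:hearts} also shows that these two cases exclude each other, and proves the further assertions in them.

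By Propositions~\ref{prop:simple} and~\ref{prop:shape}, case (3) holds if and only if $0\ne\pair{\E}\ne\D$. Then $q$ is unique, being the common slope of the members of $\E$. The remaining assertions in (3) follow from Proposition~\ref{prop:shape}.

Suppose that $\pair{\E}=\D$, so that $\B$ has finite length. Apply $\Phi_{\infty,q}$, where $q$ is the slope of any member of $\E$. The new set $\E$ can be ordered into a full exceptional sequence and contains a torsion sheaf. By Proposition~\ref{prop:exc}(2) it contains a simple sheaf $S$. Proposition~\ref{prop:red}(1) and~(3), with $\E'=\{S\}$, show that case (4) holds.

Conversely, suppose that case (4) holds. By Proposition~\ref{prop:red}(1), $S$ belongs to the set $\E$ of the transformed t-structure. So $\B$ has finite length by Proposition~\ref{prop:red}(3), which rules out cases (1), (2) and (3).
\end{proof}

\end{document}
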